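# An exact criterion for reciprocity in systems that are PT symmetric through interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which nonlinear interactions leave a PT-symmetric coupler without linear loss and gain reciprocal. The existing classification is numerical and stops at fifth order. We solve the problem for an arbitrary polynomial interaction and any fixed nonzero linear coupling. The coupler is reciprocal for all strengths of the self-trapping and interaction terms if and only if the interaction is mirror symmetric in the relative phase, or is Hamiltonian with no harmonic of that phase above the first. For any other interaction, reciprocity is confined to an algebraic curve in the parameter plane. We find the reciprocal parameter values completely for all cubic interactions and for single terms of every order. The results show when self-trapping is needed for non-reciprocity, and why.

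## I. INTRODUCTION

PT-symmetric systems [1] are now a familiar part of optics [2,3]. A pair of waveguides with balanced loss and gain responds differently to light launched into its two arms, and nonlinearity can turn this difference into unidirectional transport [4,5]. Karthiga, Chandrasekar, Senthilvelan and Lakshmanan [6] proposed to drop the loss and gain and to place the PT symmetry in the coupling. They called such a dimer *reciprocal* if exchanging the input arms merely exchanges the two power curves. We use the word in this sense throughout.

Reference [6] tests the cubic and quintic interactions, largely numerically and one term at a time. It concludes that self-trapping is the decisive ingredient for non-reciprocity, that non-conservative terms are non-reciprocal in its presence, and that reciprocity goes with pitchfork symmetry breaking. It also records several unexplained exceptions.

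Analytical work on dimers has concentrated on integration and boundedness. The conservative Kerr coupler is solved by quadrature [7–9]. Several cubic dimers with loss and gain are integrable [4,10–12], as is a dimer with purely nonlinear loss and gain [13]. To our knowledge, none of this work gives a necessary and sufficient condition for reciprocity.

Our main result, Theorem 3, is such a condition for polynomial interactions of any degree, with any number of terms and complex coefficients. Two mechanisms make a dimer reciprocal for all parameter values, and we prove that there is no third. Theorems 1 and 2 settle every individual parameter value for cubic interactions and for single terms.

The article is arranged as follows. Section II introduces the models and the test for reciprocity. Section III treats the two simple cases, and Sec. IV the general case. Section V applies the results to linear and nonlinear PT couplings, and Sec. VI is a summary. Appendix A excludes the higher harmonics.

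## II. THE GENERAL MODELS

We study

$$
\begin{aligned}
i\phi_1'&=-\beta|\phi_1|^2\phi_1-(k-ia)\phi_2+\alpha\,G(\phi_1,\phi_2),\\
i\phi_2'&=-\beta|\phi_2|^2\phi_2-(k+ia)\phi_1+\alpha\,\bar G(\phi_2,\phi_1).
\end{aligned}\tag{1}
$$

The prime is $d/dz$, the parameters are real, and $(k,a)\neq(0,0)$. The interaction $G$ is a polynomial in the fields and their conjugates with $G(e^{i\chi}\phi_1,e^{i\chi}\phi_2)=e^{i\chi}G(\phi_1,\phi_2)$, and $\bar G$ has the conjugate coefficients. The PT operation $(\phi_1,\phi_2)(z)\to(\phi_2^*,\phi_1^*)(-z)$ maps solutions to solutions. The *linear PT coupling* of Ref. [6] has $a\ne0$ and real coefficients in $G$. Its *nonlinear PT coupling* has $a=0$ and imaginary coefficients.

### A. Stokes variables

Put $k-ia=\kappa e^{i\psi}$ with $\kappa>0$, and $\phi_{1,2}=e^{\pm i\psi/2}u_{1,2}$. This makes the linear coupling real. We choose the unit of length so that $2\kappa=1$. Unless its arguments are shown as $\phi_j$, $G$ now means the transformed interaction. With $P_j=|u_j|^2$, define

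$$
P=P_1+P_2,\quad Z=P_1-P_2,\quad W=2u_1u_2^*=X+iY=\rho e^{i\theta},\quad N=\rho^2=P^2-Z^2 .
$$

Equation (1) gives

$$
P'=\alpha p,\qquad Z'=Y+\alpha q,\qquad \theta'=\beta Z-\frac{ZX}{N}+\alpha r. \tag{2}
$$

Here, with $A=u_1^*G(u_1,u_2)$ and $\tilde A=u_2^*\bar G(u_2,u_1)$,

$$
p=2\,\mathrm{Im}(A+\tilde A),\quad q=2\,\mathrm{Im}(A-\tilde A),\quad r=\frac{\mathrm{Re}\,\tilde A}{P_2}-\frac{\mathrm{Re}\,A}{P_1}. \tag{3}
$$

We expand in harmonics of the relative phase,

$$
q=\sum_{j\ge0}\mathrm{Re}(q_jW^j),\qquad r=\sum_{j\ge0}\mathrm{Re}(r_jW^j).
$$

The $q_j$ and $Nr_j$ are polynomials in $P,Z$, and $q_0,r_0$ are real polynomials.

### B. Reciprocal nature

Launch the power $P_0$ into the first arm, so that $P=Z=P_0$ and $W=0$ at $z=0$. The PT image of this solution is the solution launched into the second arm (the PT mapping of solutions is also exploited in Ref. [5]). Hence

> the dimer is reciprocal at power $P_0$ if and only if $P(z)$ and $Z(z)$ are even functions of $z$.

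By analyticity it is enough to check this near $z=0$. When no power is specified, "reciprocal" means reciprocal for every $P_0$. The odd Taylor coefficients of $P$ and $Z$ are polynomials in $P_0,\beta,\alpha$. A non-reciprocal dimer therefore fails the test at all but finitely many powers.

Suppose the test is passed, with $\alpha\neq0$ and $W'(0)\ne0$. Write $W=-z\,|w(z)|e^{i\chi(z)}$. Then $|w|$ is even. Set

$$
\delta=\tfrac12[\chi(z)+\chi(-z)-\pi],\qquad \vartheta=\tfrac12[\chi(z)-\chi(-z)+\pi],\qquad \xi+i\eta=\rho e^{i\vartheta}.
$$

For small $z<0$ we have $W(\pm z)=\rho e^{i(\delta\pm\vartheta)}$, and $\vartheta(0)=\pi/2$. The functions $\delta$ and $\xi/N$ are even and analytic in $z$. They are therefore analytic in $N$ near $N=0$, jointly with the parameters.

For a function $f$ of $\theta$, let $f^\pm=\frac12[f(\delta+\vartheta)\pm f(\delta-\vartheta)]$. Comparing Eq. (2) at $z$ and $-z$ yields the constraints

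$$
p^+=0,\qquad \xi\sin\delta+\alpha q^+=0, \tag{4}
$$

and the equations

$$
Z'=\eta\cos\delta+\alpha q^-,\quad
\vartheta'=\beta Z-\frac{Z\xi}{N}\cos\delta+\alpha r^+,\quad
\delta'=\frac{Z\eta}{N}\sin\delta+\alpha r^-. \tag{5}
$$

At $\alpha=0$ the quantity $X+\beta Z^2/2$ is conserved, and $\delta=0$, $\xi=X=\beta N/2$.

## III. TWO SIMPLE CASES

### A. Cubic interactions

The general cubic interaction is

$$
\alpha G=g_1|u_1|^2u_1+g_2|u_2|^2u_1+g_3u_1^2u_2^*+g_4|u_1|^2u_2+g_5|u_2|^2u_2+g_6u_2^2u_1^*,
$$

with complex $g_j$. Put $B=\beta-g_1+g_2$, $c_1=\mathrm{Im}(g_3+g_4-g_5)$ and $c_2=\mathrm{Re}(g_3-g_4+g_5)$.

**Theorem 1.** *The cubic dimer is reciprocal if and only if $g_1$ is real and one of the following holds:*

- *(i) $B,g_5,g_6$ are real and $c_1=0$;*
- *(ii) $B$ is real and $g_6=c_1=c_2=0$;*
- *(iii) $B=g_6=0$;*
- *(iv) $g_5$ is real and $B=g_6$.*

*Proof.* We use the variable $\tau=\int_0^zZ\,dz$, a known device for the standard dimer (see Ref. [11]). It makes the equations linear:

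$$
W_\tau=LW+i(2g_5P-1),\qquad P_\tau=2P\,\mathrm{Im}\,g_1+c_1X+c_2Y, \tag{6}
$$

where $LW=i(BW+g_6W^*)$. Since $Z=\sqrt{P^2-N}$ near $z=0$, reciprocity means that $P$ and $N$ are even in $\tau$.

The condition $P_\tau(0)=0$ gives $\mathrm{Im}\,g_1=0$. Let $w_0=2g_5P_0-1$ and $v=iw_0$, and regard complex numbers as plane vectors. The third derivatives of $N$ and $P$ vanish at $\tau=0$ only if

$$
v\cdot Lv=0,\qquad (c_1,c_2)\cdot Lv=0. \tag{7}
$$

If $g_5$ is not real, the direction of $v$ sweeps an interval as $P_0$ varies. The first condition then gives $\mathrm{Im}\,B=g_6=0$, and the second gives (ii) or (iii).

If $g_5$ is real, Eq. (7) says that $\omega=B-g_6$ is real and $c_1\omega=0$. With $\Lambda=-\mathrm{Im}(B+g_6)$ and $\omega_1=\mathrm{Re}(B+g_6)$,

$$
X_\tau=\Lambda X-\omega Y,\qquad Y_\tau=\omega_1X+2g_5P-1 .
$$

The case $\omega=0$ is (iv), and the case $\omega\neq0$, $\Lambda=0$ is (i). Suppose that $\Lambda\omega\ne0$. The coefficients of $\tau^5$ in $N$ and $P$ are

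$$
\Lambda\omega w_0^2(2\omega-\omega_1)/12\qquad\text{and}\qquad -c_2\Lambda\omega\omega_1w_0/120 .
$$

Thus $\omega_1=2\omega$, $c_2=0$, and $P$ is constant. Now $L$ has determinant $2\omega^2>0$ and trace $\Lambda\neq0$. For $w_0\neq0$, the entire function $N(\tau)$ is then bounded in one direction of the real axis and unbounded in the other. It cannot be even.

Conversely, in (i) Eq. (6) is invariant under $(Y,\tau)\to(-Y,-\tau)$. In (iv) we have $X\equiv0$, and the remaining equations have the same invariance. In (iii) Eq. (6) is invariant under $(W,\tau)\to(-W,-\tau)$. In (ii) $P$ is constant and $W=v\int_0^\tau e^{iB\tau_1}d\tau_1$, whose modulus is even. ∎

### B. A single term of any order

Let $G$ be a monomial of degree $2n+1\ge3$, so that

$$
\phi_1^*G(\phi_1,\phi_2)=g\,F\,e^{is(\arg\phi_1-\arg\phi_2)},\qquad F=P_1^{n_1}P_2^{n_2},\quad n_1+n_2=n+1 .
$$

The exponents $n_1,n_2$ may be half-integers. We call the integer $s$ the harmonic of the term, and put $\hat g=ge^{is\psi}$.

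**Theorem 2.** *Let $\alpha\ne0$ and fix any $P_0>0$. The dimer is reciprocal at power $P_0$ if and only if $\hat g$ is real, or $\beta=0$ and $s$ is odd.*

*Proof.* With $\tilde F=P_1^{n_2}P_2^{n_1}$, Eq. (3) reads

$$
p=2(F-\tilde F)\,\mathrm{Im}(\hat ge^{is\theta}),\quad q=2(F+\tilde F)\,\mathrm{Im}(\hat ge^{is\theta}),\quad r=\Big(\frac{\tilde F}{P_2}-\frac F{P_1}\Big)\mathrm{Re}(\hat ge^{is\theta}).
$$

If $\hat g$ is real, Eq. (2) is invariant under $(\theta,z)\to(-\theta,-z)$. If $\beta=0$ and $s$ is odd, it is invariant under $(\theta,z)\to(\theta+\pi,-z)$. Both maps fix the initial state, so $P$ and $Z$ are even.

Now assume reciprocity with $\mathrm{Im}\,\hat g\neq0$. We have $W'(0)=-iP_0$ and $\delta(0)=0$, except when $G=\hat g|u_2|^{2n}u_2$. In that case $s=-1$, $W'(0)=-iP_0(1-2\alpha\hat gP_0^n)\neq0$ and $\delta(0)=\arg(1-2\alpha\hat gP_0^n)$. In every case $\mathrm{Im}(\hat ge^{is\delta})\ne0$ near $z=0$. We claim that $\cos s\vartheta\equiv0$.

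If $n_1\ne n_2$, the claim follows at once from

$$
0=p^+=2(F-\tilde F)\,\mathrm{Im}(\hat ge^{is\delta})\cos s\vartheta .
$$

If $n_1=n_2$, then $F=(\rho/2)^{n+1}$ and $\delta(0)=0$. Put $\varsigma=\sin(s\pi/2)$. As $z\to0$ we have $\rho'\to-P_0$, and the last of Eqs. (5) becomes

$$
\rho\frac{d\delta}{d\rho}+[1+o(1)]\,\delta=4\alpha\frac F\rho\,(\mathrm{Im}\,\hat g)\,[\varsigma+o(1)].
$$

Comparing lowest powers of $\rho$ gives $\delta=4\alpha(F/\rho)(\mathrm{Im}\,\hat g)[\varsigma/(n+1)+o(1)]$. The second constraint (4) is then

$$
\Big[\frac{\varsigma}{n+1}+o(1)\Big]\cos\vartheta+[1+o(1)]\cos s\vartheta=0 .
$$

The limit $z\to0$ shows that $s$ is odd, so $\cos s\vartheta=[s\varsigma+o(1)]\cos\vartheta$. Since $s+1/(n+1)\neq0$, we get $\cos\vartheta\equiv0$, and the claim follows.

By continuity $\vartheta\equiv\pi/2$, and $s$ is odd. Hence $\xi=r^+=0$, and the equation for $\vartheta$ reduces to $\beta Z=0$. ∎

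## IV. GENERAL CASE

We define two classes of interactions.

- $G$ is of **mirror type** if $p$ and $q$ are odd in $\theta$ and $r$ is even in $\theta$.
- $G$ is of **first-harmonic Hamiltonian type** if $p=0$, $q=-\partial_\theta h$ and $r=\partial_Zh$, where $h=h_0(P,Z)+\mathrm{Re}[h_1(P,Z)W]$ with polynomials $h_0$ (real) and $h_1$.

The first class contains every $G$ whose coefficients in the variables $u_j$ are real. The second contains $G=\partial\mathcal H/\partial\phi_1^*$ for $\mathcal H=F_0(P_1,P_2)+\mathrm{Re}[F_1(P_1,P_2)\phi_1\phi_2^*]$, with symmetric polynomials $F_0$ (real) and $F_1$. Membership of either class can be read off from the coefficients of $G$.

**Theorem 3.** *Fix $(k,a)\ne(0,0)$ and a polynomial interaction $G$. The dimer (1) is reciprocal for all $\beta$ and $\alpha$ if and only if $G$ is of mirror type or of first-harmonic Hamiltonian type. For any other $G$, the pairs $(\beta,\alpha)$ giving reciprocity lie on an algebraic curve.*

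The last statement follows from the first, because the odd Taylor coefficients are polynomials in $P_0,\beta,\alpha$ and do not all vanish. We prove the first in Secs. IV A–IV D and Appendix A.

### A. Sufficiency

For the mirror type, the map $(\theta,z)\to(-\theta,-z)$ preserves Eq. (2) and the initial state.

For the Hamiltonian type, both $P$ and $E=\beta Z^2/2+\alpha h_0+\mathrm{Re}[(1+\alpha h_1)W]$ are conserved, and $Z'=\mathrm{Im}[(1+\alpha h_1)W]$. The classical quadrature [7–9] gives

$$
Z'^2=N|1+\alpha h_1|^2-(E-\beta Z^2/2-\alpha h_0)^2=:U(Z).
$$

So $Z$ is constant, or it solves $Z''=\frac12\,dU/dZ$ with $Z'(0)=0$. In both cases it is even.

### B. Conservation of power

From now on the dimer is reciprocal for all $\beta,\alpha$, and $G$ is not of mirror type. We use Eqs. (4) and (5) for small $\alpha$.

At $\alpha=0$ we have $\cos\vartheta=\beta\rho/2$. The points $(P,Z,\vartheta)$ therefore fill an open set as $P_0$, $z$ and $\beta$ vary. Letting $\alpha\to0$ in $p^+=0$ shows that $p$ is odd in $\theta$.

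Write $\delta=\alpha\delta_1+O(\alpha^2)$. If $\delta_1\equiv0$, the terms of order $\alpha$ in Eqs. (4) and (5) make $q$ odd and $r$ even, so $G$ would be of mirror type. Thus $\delta_1\not\equiv0$. Since $p$ is odd,

$$
0=p^+=\alpha\,\delta_1\,\partial_\theta p(\vartheta)+O(\alpha^2).
$$

Hence $\partial_\theta p$ vanishes on an open set, and so $p\equiv0$.

We may now fix $P$. We choose it so that the even part of $q$ and the odd part of $r$ do not both vanish identically at this power. This excludes only finitely many values.

### C. Equations for the two branches

Take $N$ as the independent variable, with $Z=\sqrt{P^2-N}$, and let a dot denote $N\,d/dN=-(N/2Z)\,d/dZ$. For $\beta\neq0$ define

$$
x=\frac{2\xi}{\beta N},\qquad H_j=i\alpha(\beta N)^{j-1}q_j,\qquad R_j=\alpha(\beta N)^{j-1}\frac{Nr_j}{2Z},
$$

$$
C_j=\frac{2\cos j\vartheta}{(\beta\rho)^j},\qquad S_j=\frac{x\sin j\vartheta}{(\beta\rho)^{j-1}\sin\vartheta}.
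$$

Since $\cos\vartheta=\beta\rho x/2$, these last two are Chebyshev polynomials in rescaled form. We have $C_0=2$, $S_0=0$ and $C_1=S_1=x$. For $j\ge2$, each of $C_j$ and $S_j$ equals $x^j$ plus multiples of $x^{j-2l}(\beta^2N)^{-l}$ with $1\le l\le j/2$.

Put

$$
\Phi=\frac{xZ'}{\eta}=x\cos\delta+\sum_j\mathrm{Re}(H_je^{ij\delta})S_j .
$$

Using $d\xi/dZ=-Z\xi/N-\eta\vartheta'/Z'$, Eqs. (4) and (5) become

$$
0=x\sin\delta+\sum_j\mathrm{Im}(H_je^{ij\delta})C_j, \tag{8}
$$

$$
\Phi\,\dot\delta=-\frac x2\sin\delta+\sum_j\mathrm{Im}(R_je^{ij\delta})S_j, \tag{9}
$$

$$
\Phi\Big(\frac{\dot x}x+\frac12\Big)=1-\frac x2\cos\delta+\sum_j\mathrm{Re}(R_je^{ij\delta})C_j. \tag{10}
$$

Expand $x=1+\sum\alpha^nx_n$ and $\delta=\sum\alpha^n\delta_n$. Equations (9) and (10) express $\dot\delta_n+\delta_n/2$ and $\dot x_n+x_n$ through lower orders. These operators multiply $N^l$ by $l+1/2$ and $l+1$, respectively. As $x$ and $\delta$ are analytic at $N=0$, they are uniquely determined. Each $x_n$ and $\delta_n$ is a Laurent polynomial in $\beta$ whose coefficients are power series in $N$. Equation (8) is an additional constraint.

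Let $d$ be the largest $j$ with $(H_j,R_j)\neq(0,0)$. Let $m\le d$ be the largest $j$ for which $H_j$ or $R_j$ is not real; it exists by our choice of $P$. If $m=0$, all $R_j$ are real. Then Eq. (9) gives $\delta=0$ and Eq. (8) gives $\mathrm{Im}\,H_0=0$, a contradiction. So $m\ge1$.

The coefficient of $\alpha\beta^{m-1}$ in Eqs. (8) and (9) gives

$$
\mathrm{Im}\,R_m=-\mathrm{Im}\big(\dot H_m+\tfrac12H_m\big). \tag{11}
$$

In particular, $\mathrm{Im}\,H_m\not\equiv0$.

### D. The first harmonic

Appendix A shows that $d\ge2$ is impossible. Hence $d=m=1$.

Now $x$ cancels from Eq. (9), and $\delta$ is independent of $\beta$. At order $\alpha$, Eq. (8) reads $\alpha\delta_1+\mathrm{Im}\,H_1+2\,\mathrm{Im}\,H_0=0$. Only the last term depends on $\beta$, so $q_0=0$. The full Eq. (8) then gives $1+H_1=|1+H_1|e^{-i\delta}$.

Put $\Gamma=R_1+\dot H_1+H_1/2$. Substitution in Eq. (9) leaves $\mathrm{Im}(\Gamma e^{i\delta})=0$, that is,

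$$
\mathrm{Im}\,[\Gamma(1+H_1^*)]=0 .
$$

Both $\Gamma$ and $H_1$ are proportional to $\alpha$. So $\Gamma$ is real and $\Gamma\,\mathrm{Im}\,H_1=0$, which forces $\Gamma=0$. Equivalently, $\rho r_1=i\,\partial_Z(\rho q_1)$.

These relations hold for all but finitely many $P$, and hence identically. They say that $G$ is of first-harmonic Hamiltonian type, with $h_1=iq_1$ and $h_0=\int r_0\,dZ$. ∎

### E. The exceptional curve

The curve in Theorem 3 cannot be reduced to the trivial line $\alpha=0$. For any numbers $\beta_1,\dots,\beta_J$, consider

$$
G=iu_1\prod_{l=1}^J\big(X-\beta_lN/2\big).
$$

Its $p$ is nonzero and even in $\theta$, so it belongs to neither class. At $\beta=\beta_l$, however, it vanishes along the Kerr trajectory $X=\beta_lN/2$. The dimer is therefore reciprocal on each line $\beta=\beta_l$.

If $G$ is homogeneous of degree $2n+1\ge3$, rescaling the fields preserves $\beta^n/\alpha$. Outside the two classes, and for $\alpha\neq0$, reciprocity can then occur for only finitely many values of this ratio.

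## V. LINEAR AND NONLINEAR PT COUPLINGS

### A. Linear PT coupling

Let $G(\phi_1,\phi_2)$ have real coefficients. By Theorem 2, a single term is reciprocal exactly when $s\psi$ is a multiple of $\pi$, or when $\beta=0$ and $s$ is odd. Conservation of power plays no part.

This explains the role of self-trapping. Odd harmonics share with the linear coupling the symmetry $(W,z)\to(-W,-z)$, which the Kerr term breaks. Even harmonics break it by themselves. Reference [6] found that only three of its non-conservative terms stay non-reciprocal at $\beta=0$:

$$
|\phi_1|^2\phi_2^2\phi_1^*,\qquad |\phi_2|^2\phi_2^2\phi_1^*,\qquad \phi_1^3\phi_2^{*2}.
$$

These are precisely the terms of that list with even $s$.

We can also decide the rule that non-conservative interactions with self-trapping are non-reciprocal. Real coefficients give a mirror symmetry about $\theta=-\psi$. If $\psi/\pi$ is irrational, a second mirror about $\theta=0$ makes $p,q,r$ independent of $\theta$, and so $p=q=0$. Theorem 3 then proves the rule for every polynomial $G$, away from an algebraic curve of parameters.

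For rational $\psi/\pi$ the rule is false. For example, at $k=0$ the term $\phi_1^3\phi_2^{*2}$ is non-conservative, yet it is reciprocal for every $\beta$ and $\alpha$.

A term-by-term survey also misses cancellations. For $a\beta\neq0$, each of $|\phi_1|^2|\phi_2|^2\phi_2$ and $|\phi_2|^2\phi_1^2\phi_2^*$ is non-reciprocal. The combination

$$
2|\phi_1|^2|\phi_2|^2\phi_2+|\phi_2|^2\phi_1^2\phi_2^*
$$

derives from $\mathcal H=2P_1P_2\,\mathrm{Re}(\phi_1\phi_2^*)$ and is always reciprocal.

### B. Nonlinear PT coupling

Let $a=0$, and let $G$ have imaginary coefficients. Every single term is non-reciprocal for $\beta\ne0$, at every input power. At $\beta=0$ it is non-reciprocal exactly when $s$ is even. This covers the term $i|\phi_2|^2\phi_1$ singled out in Ref. [6], which has $s=0$.

For sums of terms, $p$ and $q$ are even in $\theta$ and $r$ is odd, so the mirror type requires $p=q=r=0$. The couplings that are reciprocal for all parameters are therefore exactly those of first-harmonic Hamiltonian type. An example is

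$$
G=i\big(2|\phi_1|^2|\phi_2|^2\phi_2-|\phi_2|^2\phi_1^2\phi_2^*\big).
$$

### C. Symmetry breaking

The tangent-like bifurcation of Ref. [6] occurs in power-conserving dimers. It creates an attracting mode with imbalance $Z\ne0$ and no attracting partner at $-Z$.

Neither of our classes allows this. For the mirror type, composition with PT gives the symmetry $(Z,\theta)\to(-Z,-\theta)$, which preserves stability. For the Hamiltonian type, the flow preserves area and has no attracting modes. Such a bifurcation therefore implies non-reciprocity away from an algebraic curve of parameters.

The converse fails. The terms $\phi_2^{n+1}\phi_1^{*n}$ are Hamiltonian and have no attracting modes, but their harmonic is $s=-(n+1)$. By Theorem 2 they are non-reciprocal when $\beta\neq0$ and $\hat g$ is not real. This accounts for their exceptional status in Ref. [6].

## VI. SUMMARY

We have classified the polynomial interactions that keep the dimer (1) reciprocal for all self-trapping and interaction strengths. They are those of mirror type and those of first-harmonic Hamiltonian type. All others are non-reciprocal away from an algebraic curve of parameters.

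*Cubic interactions:* the reciprocal dimers form four explicit families.

*Single terms of any order:* reciprocity holds if and only if $ge^{is\psi}$ is real, or $\beta=0$ and $s$ is odd.

For sums containing terms of degree five or more, we have not located the exceptional curve in general. Nor have we estimated the power needed for strong isolation, which is a more demanding property than non-reciprocity.

## APPENDIX A: ANALYTICAL RESULTS FOR HIGHER HARMONICS

We show that Eqs. (8)–(10) are inconsistent when $d\ge2$.

### 1. Leading monomials

At a given order in $\alpha$, call $\beta^jN^l$ larger than $\beta^{j'}N^{l'}$ if $j>j'$, or if $j=j'$ and $l<l'$. This ordering respects multiplication.

Let $t=\alpha\beta^{d-1}N^b$ be the largest monomial in $H_d$ and $R_d$. Their definitions give $b\ge d-1\ge1$. Let $\varepsilon=\alpha\beta^{m-1}N^\ell$, with $\ell\ge0$, be the largest monomial in $\mathrm{Im}\,H_m$. Using Eq. (11), we can write

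$$
H_d=\mu t+\cdots,\qquad R_d+\tfrac12H_d=\nu t+\cdots,
$$

$$
\mathrm{Im}\,H_m=\gamma\varepsilon+\cdots,\qquad \mathrm{Im}\,R_m=-(\ell+\tfrac12)\gamma\varepsilon+\cdots, \tag{A1}
$$

where $(\mu,\nu)\ne(0,0)$, $\gamma\neq0$, and the dots are smaller monomials.

Every coefficient in Eqs. (8)–(10) that carries a factor $\alpha$ is at most $t$. Every term of Eqs. (8) and (9) that survives at $\delta=0$ has a coefficient at most $\varepsilon$. The recursion of Sec. IV C only divides monomials by positive numbers. By induction, therefore, $\alpha^nx_n$ contains no monomial larger than $t^n$, and $\alpha^n\delta_n$ none larger than $\varepsilon t^{n-1}$.

We now collect the coefficients of exactly these monomials. The corrections to $C_j,S_j=x^j$ drop out, because they lower the power of $\beta$. What remains are exact identities between formal power series, with $\dot t=bt$ and $\dot\varepsilon=\ell\varepsilon$. There are two cases.

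### 2. Case: $t$ larger than $\varepsilon$

Here $\mu$ and $\nu$ are real, and only terms linear in $\varepsilon$ survive in Eqs. (8) and (9). Put $T=tx^{d-1}$ and $\lambda=\dot x/x$. Then $\Phi=x(1+\mu T)$, and Eq. (10) gives

$$
(1+\mu T)(1+\lambda)=\frac1x+\nu T,\qquad \dot T=T[b+(d-1)\lambda]. \tag{A2}
$$

Equations (8) and (9) become

$$
(1+d\mu T)\,\delta=-\gamma\varepsilon x^{m-1},\qquad (1+\mu T)\,\dot\delta=d\nu T\delta-\ell\gamma\varepsilon x^{m-1}.
$$

Eliminating $\delta$, we obtain

$$
(m-1)\lambda-\frac{d\mu\dot T}{1+d\mu T}=\frac{[d\nu+\ell(d-1)\mu]\,T}{1+\mu T}. \tag{A3}
$$

Write $\lambda=\lambda_1T+\lambda_2T^2+\cdots$. The derivative of $1/x$ is $-\lambda/x$, so

$$
\frac1x=1-\frac{\lambda_1}bT+\frac{d\lambda_1^2/b-\lambda_2}{2b}T^2+\cdots .
$$

Equation (A2) then yields

$$
\nu=\mu+\frac{b+1}b\lambda_1,\qquad (2b+1)\lambda_2=\frac db\lambda_1^2-2b\mu\lambda_1. \tag{A4}
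$$

At order $T$, Eq. (A3) gives

$$
\Big[\frac{d(b+1)}b-(m-1)\Big]\lambda_1=-\big[d(b+1)+\ell(d-1)\big]\mu .
$$

Both brackets are positive. If $\mu=0$, then $\lambda_1=\nu=0$, which is excluded. Hence $\mu\lambda_1<0$, and $\lambda_2>0$ by Eq. (A4).

At order $T^2$, Eq. (A3) gives

$$
(m-1)\lambda_2-[d(d-1)-(m-1)]\,\mu\lambda_1+d(d-1)b\mu^2=0 .
$$

The first two terms are non-negative and the third is positive. This is a contradiction.

### 3. Case: $t=\varepsilon$

Here $m=d$ and $\ell=b$. By Eq. (A1), $\mathrm{Im}\,\mu\ne0$ and $\mathrm{Im}\,\nu=-b\,\mathrm{Im}\,\mu$. In terms of $y=xe^{i\delta}=1+O(t)$, Eqs. (8)–(10) combine into

$$
\Phi=y+\mu ty^d,\qquad \Phi\Big(\frac{\dot y}y+1\Big)=1+\nu ty^d, \tag{A5}
$$

where the series $\Phi(t)$ has *real* coefficients.

*We first show that $c=\nu/\mu$ is real.* Let $\tilde y$ be the series with the conjugate coefficients, and put

$$
\sigma=y/\tilde y,\qquad v=\mu^*t\tilde y^{d-1},\qquad \Omega=\mu/\mu^*\neq1 .
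$$

Reality of $\Phi$ gives $\sigma=1+(\mu^*-\mu)t+\cdots$. So $\sigma-1$ can replace $t$ as the formal variable. Comparing Eq. (A5) with its conjugate, we find

$$
v=\frac{\sigma-1}{1-\Omega\sigma^d},\qquad \dot\sigma=\frac{(\sigma-1)(c\,\Omega\sigma^d-c^*)}{1-\Omega\sigma^{d-1}}. \tag{A6}
$$

With $\tilde\lambda=\dot{\tilde y}/\tilde y$, we also have

$$
\frac{\dot v}v=b+(d-1)\tilde\lambda,\qquad \tilde\lambda+1=\frac1\Phi+\frac{c^*v}{1+v},\qquad \Phi=\tilde y(1+v). \tag{A7}
$$

These relations show in turn that $\tilde\lambda$, $\Phi$ and $\tilde y$ are rational functions of $\sigma$. They therefore hold as identities between rational functions.

Let $\sigma_0$ be a root of $\Omega\sigma^d=1$. Then $\sigma_0\neq1$, the function $v$ has a simple pole at $\sigma_0$, and $\dot\sigma=\sigma_0(c-c^*)$ there.

Suppose that $c\ne c^*$. The first relation in (A7) shows that $\tilde\lambda$ has a pole at $\sigma_0$. Comparing residues, the order of $\tilde y$ at $\sigma_0$ is $-1/(d-1)<0$. By the third relation, $\Phi$ has a pole there. But then the second relation makes $\tilde\lambda$ finite at $\sigma_0$, a contradiction. Hence $c$ is real, and $\mathrm{Im}\,\nu=-b\,\mathrm{Im}\,\mu$ gives $c=-b$.

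*We finally show that $\mu$ is real.* With $\nu=-b\mu$ and $\zeta=\mu t$, Eq. (A5) becomes

$$
\Phi=y+\zeta y^d,\qquad \dot\Phi+\Phi-1=(d-1)\,\zeta y^{d-1}\dot y .
$$

Its solution is $y=1-\zeta+(f_2+d)\zeta^2+\cdots$ and $\Phi=1+f_2\zeta^2+f_3\zeta^3+\cdots$, where

$$
f_2=-\frac{b(d-1)}{2b+1}<0,\qquad f_3=\frac{b(d-1)}{3b+1}\,(2f_2+3d-1).
$$

Since $2f_2>-(d-1)$, we have $f_3>0$. Reality of $\Phi(t)$ thus requires both $\mu^2$ and $\mu^3$ to be real, and so $\mu$ is real. This contradicts $\mathrm{Im}\,\mu\neq0$ and completes the proof of Theorem 3.
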